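\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aff}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}

\title{Monochromatic sums and shifted products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite coloring of $\N$ has a monochromatic set $\{x,y,x+y,x(y+1)\}$, along with extensions to polynomials and to several variables. We also determine exactly which patterns $\{x,y,\lambda x(y+b)\}$ are partition regular, a problem left open by Di Nasso, Luperi Baglini, Mennuni, Ragosta and Vegnuti. The proofs adapt Bowen's method for controlling the color of a step size. The main new ingredient is a color switching sequence built from idempotents of the affine semigroup.
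\end{abstract}

\maketitle

\section{Introduction}

Our subject is a pair of problems about shifted products. Call a pattern \textbf{partition regular} if every finite coloring of $\N=\{1,2,\dots\}$ has infinitely many monochromatic copies of it. The first problem, which we have not seen stated in print, combines Hindman's pattern $\{x,y,x+y,xy\}$ \cite{Hin} with Sahasrabudhe's pattern $\{x,y,x(y+1)\}$ \cite[Question 31]{Sah}. The second was posed by Di Nasso, Luperi Baglini, Mennuni, Ragosta and Vegnuti.

\begin{question}\label{q:sum}
Is $\{x,y,x+y,x(y+1)\}$ partition regular?
\end{question}

\begin{problem}[\cite{DLMRV}, Section 3]\label{q:shift}
For which $\lambda\in\Q_{>0}$ and $a,b\in\Q$ is $\{x,y,\lambda(x+a)(y+b)\}$ partition regular?
\end{problem}

The unshifted product is now well understood. Moreira \cite{Mor} found monochromatic sets $\{x,x+y,xy\}$; see \cite{BLM,RT} for variants. In those results $y$ is a step size whose color is unknown, and controlling this color proved to be much harder. Bowen \cite{Bow2} did so for two colors, and Bowen and Sabok \cite{BS} for finite colorings of $\Q$, where Alweiss \cite{Alw} then treated any number of variables. A recent preprint of OpenAI \cite{OAI} proves Hindman's conjecture in $\N$.

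Less is known once the product is shifted. Sahasrabudhe expected that $\{x,y,x(y+1)\}$ could be avoided, but Goswami \cite{Gos} showed that even $\{x,y,xy,x(y+1)\}$ is partition regular, and an infinitary version was obtained in \cite{DLMRV}. Neither result controls $x+y$. For Problem \ref{q:shift}, the paper \cite{DLMRV} proves partition regularity when $a=b=0$ and when $a=0$ and $\lambda b=1$, and gives strong necessary conditions when $ab\neq0$. It explicitly leaves open the case in which exactly one of the shifts is zero.

Our first result answers Question \ref{q:sum}.

\begin{theorem}\label{thm:main}
The pattern $\{x,y,x+y,x(y+1)\}$ is partition regular.

More generally, let $\mathcal P\subset\Q[t_1,\dots,t_N]$ be a finite set of polynomials with zero constant term. For every finite coloring of $\N$ there are arbitrarily large $x,y_1,\dots,y_N\in\N$ such that one color class contains all of the numbers
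\begin{align*}
&(y_i+1)\cdots(y_j+1)-1 &&(1\le i\le j\le N),\\
&x(y_1+1)\cdots(y_j+1)+P(0,\dots,0,y_{j+1},\dots,y_N) &&(0\le j\le N,\ P\in\mathcal P).
\end{align*}
\end{theorem}

The first statement is the case $N=1$, $\mathcal P=\{0,t_1\}$. Other choices of $\mathcal P$ add terms such as $x+2y,\dots,x+ky$ and $x+y^2$ to the same color class.

Our second result settles the one-shift case of Problem \ref{q:shift}. The case $ab\ne0$ remains open.

\begin{theorem}\label{thm:class}
Let $\lambda\in\Q_{>0}$ and $b\in\Q\setminus\{0\}$. The pattern $\{x,y,\lambda x(y+b)\}$ is partition regular if and only if $1/\lambda-b\in\Z$.
\end{theorem}

For example, $\{x,y,x(y+b)\}$ is partition regular for every integer $b$. The results quoted above give this only for $b=0$ and $b=1$.

\subsection{Techniques}

The method comes from Bowen's proof \cite{Bow} that finite colorings of amenable groups contain monochromatic sets $\{x,y,xy,yx\}$. There $y$ is a product of consecutive steps in a color focusing argument. Bowen takes the steps from a \emph{color switching tree}, in which a product has the color of its first factor. Each step can then be given the color that the focusing has just produced. Only certain large color classes can appear in such a tree, and so a second argument is needed, which reduces the problem to these classes.

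In our focusing argument we choose integers $B_0<B_1<\cdots$, and the ratio of $x(y+1)$ to $x$ is $B_{n'}/B_n$ for some $n<n'$. Thus
\[
y=\frac{B_{n'}-B_n}{B_n}
\]
is a dilate of a \emph{sum} of consecutive increments. (Quotients of sums also underlie the proof in \cite{DLMRV}.) It is therefore enough to switch colors along sums, provided that this survives dilation. The shift is essential here, and our argument does not reprove Hindman's conjecture.

There is no measure on $\N$ invariant under both translations and dilations, so we work instead with a minimal left ideal in the Stone--\v Cech compactification of the affine semigroup. Its idempotents give the switching. For the reduction, we show that any affine map can be composed with a dilation on one side and a `tail' on the other so as to reach the switchable colors, and that finitely many dilations and tails suffice. Both operations are compatible with the focusing. This is carried out in Section \ref{sec:switch}, and Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

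Theorem \ref{thm:class} is proved in Section \ref{sec:class}. It keeps the form of Bowen's reduction: if the large color classes avoid the pattern, then the union of the other classes is large, which is impossible. No switching is needed for this shorter pattern. The work lies in choosing the notion of largeness, and in a computation with multiplicative functions.

\section{Notation and preliminaries}

We write $[r]=\{1,\dots,r\}$ and $\N_0=\N\cup\{0\}$. For a sequence $(w_n)$ and a finite nonempty $\alpha\subset\N$ we put $w_\alpha=\sum_{n\in\alpha}w_n$. We write $\alpha<\alpha'$ if $\max\alpha<\min\alpha'$.

\subsection{Piecewise syndetic sets and recurrence}

A set $A\subset\N$ is \textbf{piecewise syndetic} if some finite union of its translates contains arbitrarily long intervals. When such a set is finitely colored, one of the color classes is again piecewise syndetic. We use the following consequence of the polynomial Hales--Jewett theorem of Bergelson and Leibman \cite{BL}. For this formulation see \cite[Theorem 2.4]{ABS}.

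\begin{lemma}\label{vdw}
Let $A\subset\N$ be piecewise syndetic, let $\mathcal R\subset\Q[t]$ be a finite set of polynomials with zero constant term, and let $W\subset\N$ be infinite. There is a nonempty sum $w$ of distinct elements of $W$ such that
\[
\{d\in A: d+p(w)\in A\text{ for all }p\in\mathcal R\}
\]
is piecewise syndetic.
\end{lemma}

\subsection{Ultrafilters}

Let $S$ be a semigroup and $\beta S$ the compact space of ultrafilters on $S$. For $E\subset S$ and $q\in\beta S$ put
\[
E/q=\{g\in S:\{h\in S:gh\in E\}\in q\}.
\]
The product on $\beta S$ is defined by declaring that $E\in pq$ if and only if $E/q\in p$. It is associative, the maps $p\mapsto pq$ and $p\mapsto gp$ are continuous for $q\in\beta S$ and $g\in S$, and the continuous extension of a homomorphism of semigroups is a homomorphism. The following facts can be found in \cite[Chapters 1--4]{HS}.

\begin{lemma}\label{ultra}
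Let $S$ be a semigroup.
\begin{enumerate}
\item Every left ideal of $\beta S$ contains a minimal left ideal.
\item A minimal left ideal and a right ideal of $\beta S$ have an idempotent in common.
\item If $e$ is an idempotent in a minimal left ideal $L$, then $pe=p$ for all $p\in L$.
\item A two-sided ideal of $S$ belongs to every ultrafilter in every minimal left ideal of $\beta S$.
\end{enumerate}
\end{lemma}

Given a finite coloring $c$ of $\N$, numbers $\ell,d\in\N$ and an ultrafilter $u$ on $\N_0$, we write $c(\ell(d+u))$ for the color that $\ell(d+z)$ has for $u$-almost every $z$.

\section{Warm-up: the syndetic case}

We first treat colorings in which every color class is multiplicatively syndetic. This case is not needed later, but it shows the focusing step on its own. The focusing is modeled on \cite{Mor}, and the use of dilations to match the color of $y$ is due to Bowen and Sabok \cite{BS}.

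\begin{prop}\label{warm}
Let $c$ be a finite coloring of $\N$, and suppose that there is an $F$ such that, for each $n$, every color occurs among $n,2n,\dots,Fn$. Then there is a monochromatic set $\{x,y,x+y,x(y+1)\}$.
\end{prop}

\begin{proof}
Put $\tau(\ell,d)=(c(f\ell d))_{f\in[F]}$. Let $B_0=1$, and let $A_0$ be a piecewise syndetic set on which $\tau(B_0,\cdot)$ has a constant value $\tau_0$. Given $B_0,\dots,B_n$ and $A_n$, use Lemma \ref{vdw} to find $w\in\N$ such that
\[
\{d\in A_n: d+w/(fB_j^2)\in A_n\text{ for all }f\in[F]\text{ and }j\le n\}
\]
is piecewise syndetic. In particular, each $B_j$ divides $w$. Let $B_{n+1}=B_n+w$, and let $A_{n+1}$ be a piecewise syndetic subset of the displayed set on which $\tau(B_{n+1},\cdot)$ has a constant value $\tau_{n+1}$.

Choose $n<n'$ with $\tau_n=\tau_{n'}$, take $d\in A_{n'}$, and let $y=(B_{n'}-B_n)/B_n$. By hypothesis there is an $f\in[F]$ for which $x=fB_nd$ has the color of $y$. The number $x(y+1)=fB_{n'}d$ has this color because $\tau_n=\tau_{n'}$. Finally, $x+y=fB_nd'$ with $d'=d+(B_{n'}-B_n)/(fB_n^2)$. Adding the increments to $d$ one at a time, from the last to the first, shows that $d'\in A_n$. Hence $x+y$ also has the color of $x$.
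\end{proof}

For a general coloring only some of the colors occur in $\tau_n$. We must then choose the increment $B_{n+1}-B_n$ so that $y$ receives one of them, whatever the later increments turn out to be.

\section{Color switching sequences}\label{sec:switch}

Fix a coloring $c:\N\to[r]$. The following is our counterpart of the color switching trees of \cite{Bow}.

\begin{definition}\label{def:switch}
Let $U_1,\dots,U_k\subset[r]$. A \textbf{color switching sequence} for these sets is a sequence $(w_n)_{n\in\N}$ in $\N$, together with labels $\theta(n)\in[k]$, such that:
\begin{enumerate}
\item every label is used infinitely often;
\item if $\alpha\subset\N$ is finite with $\min\alpha=n$, and $K\le 1+w_1+\dots+w_{n-1}$ is a positive integer, then $w_\alpha/K\in\N$ and $c(w_\alpha/K)\in U_{\theta(n)}$.
\end{enumerate}
\end{definition}

By (2), such a sequence is strictly increasing. The purpose of this section is to prove the next proposition. Its second part will take the place of the hypothesis of Proposition \ref{warm}.

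\begin{prop}\label{prop:switch}
There are $F,k\in\N$, sets $U_1,\dots,U_k\subset[r]$ and ultrafilters $u_1,\dots,u_k$ on $\N_0$ such that:
\begin{enumerate}
\item there is a color switching sequence for $U_1,\dots,U_k$;
\item for all $\ell,d\in\N$ there is an $i\in[k]$ with $U_i\subset\{c(f\ell(d+u_i)):f\in[F]\}$.
\end{enumerate}
\end{prop}

\subsection{Idempotents of the affine semigroup}

Let $\Aff$ be the semigroup, under composition, of the maps
\[
g(z)=m(g)z+t(g),\qquad m(g)\in\N,\quad t(g)\in\N_0.
\]
Thus $m(gh)=m(g)m(h)$ and $t(gh)=t(g)+m(g)t(h)$. We identify $n\in\N$ with the dilation $z\mapsto nz$. Then $(\N,\cdot)$ is a subsemigroup of $\Aff$, and $m:\Aff\to\N$ is a homomorphism fixing it pointwise. Put $c(0)=0$ and $\bar c(g)=c(t(g))$, and extend $m$, $t$ and $\bar c$ continuously to $\beta\Aff$.

Fix an idempotent $v$ in a minimal left ideal of $(\beta\N,\cdot)$, and then a minimal left ideal $L$ of $\beta\Aff$ contained in $(\beta\Aff)v$. Define
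\[
\mathcal E=\{e\in L: ee=e,\ ve=e\},\qquad U(e)=\{\bar c(ne):n\in\N\}\quad(e\in\mathcal E).
\]
Since $\{g:t(g)>0\}$ is a two-sided ideal of $\Aff$, it belongs to every $e\in\mathcal E$, and so $U(e)\subset[r]$. The device of taking idempotents below a minimal idempotent of a retract is borrowed from the work of Bergelson, Blass and Hindman on variable words \cite{BBH}.

\begin{lemma}\label{idem}
Let $e,e'\in\mathcal E$.
\begin{enumerate}
\item We have $ee'=ev=e$ and $m(e)=v$.
\item For all $M,K\in\N$, the set
\[
\{g\in\Aff: Mt(g)/K\in\N\text{ and }c(Mt(g)/K)\in U(e)\}
\]
belongs to $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{ultra}(3) gives $ee'=e$, and $ev=e$ because $e\in(\beta\Aff)v$. Applying $m$, we see that $m(e)$ is an idempotent of $\beta\N$ with $m(e)v=vm(e)=m(e)$. In particular $m(e)$ lies in the minimal left ideal $(\beta\N)v$. So $vm(e)=v$ by Lemma \ref{ultra}(3), and hence $m(e)=v$.

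Let $E$ be the set in (2), and let $n=Kn'$ be a multiple of $K$. For $e$-almost every $g$, the number $Mt(ng)/K=Mn't(g)$ is a positive integer of color $\bar c(Mn'e)\in U(e)$. This shows that $K\N\subset E/e$. By Lemma \ref{ultra}(4) we have $K\N\in v$, and therefore $E\in ve=e$.
\end{proof}

\begin{lemma}\label{sequence}
For any $e_1,\dots,e_k\in\mathcal E$ there is a color switching sequence for $U(e_1),\dots,U(e_k)$.
\end{lemma}

\begin{proof}
By Lemma \ref{idem}(1), the set $\mathcal Q=\{v,e_1,\dots,e_k\}$ is closed under products, and $e_ip=e_i$ for all $p\in\mathcal Q$. For $E\subset\Aff$ put
\[
E^*=E\cap\bigcap_{p\in\mathcal Q}E/p.
\]
If $E\in e_i$ then $E^*\in e_i$. Moreover,
\begin{equation}\label{star}
\{h:gh\in E^*\}\in p\qquad\text{for all }g\in E^*\text{ and }p\in\mathcal Q,
\end{equation}
since $g$ lies in $E/p$ and in $(E/p')/p=E/(pp')$ for each $p'\in\mathcal Q$.

Fix a labeling $\theta:\N\to[k]$ that uses every label infinitely often. We will choose $g_1,g_2,\ldots\in\Aff$ and set
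\[
M_n=m(g_1)\cdots m(g_{n-1}),\qquad w_n=M_nt(g_n).
\]
Let $E_n$ be the set of $g\in\Aff$ such that, for every positive integer $K\le1+w_1+\dots+w_{n-1}$, the number $M_nt(g)/K$ lies in $\N$ and has a color in $U(e_{\theta(n)})$. This set depends only on $g_1,\dots,g_{n-1}$, and it belongs to $e_{\theta(n)}$ by Lemma \ref{idem}(2).

For a nonempty $\alpha\subset[n]$ with minimum $i$, write $g_{\alpha,n}=h_ih_{i+1}\cdots h_n$, where $h_j=g_j$ if $j\in\alpha$ and $h_j=m(g_j)$ otherwise. We maintain the condition
\begin{equation}\label{invariant}
g_{\alpha,n}\in E_{\min\alpha}^*\qquad\text{for all nonempty }\alpha\subset[n].
\end{equation}
Suppose that it holds for $n-1$. We need $g_n\in E_n^*$, and we need both $g_{\alpha,n-1}g_n$ and $g_{\alpha,n-1}m(g_n)$ to lie in $E_{\min\alpha}^*$ for each nonempty $\alpha\subset[n-1]$. By \eqref{star} and the identity $m(e_{\theta(n)})=v$, each of these finitely many requirements holds for $e_{\theta(n)}$-almost every $g_n$. So the construction can continue.

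Finally, if $\alpha\subset[n]$ has minimum $i$, then
\[
M_i\,t(g_{\alpha,n})=\sum_{j\in\alpha}M_jt(g_j)=w_\alpha .
\]
Thus \eqref{invariant} gives Definition \ref{def:switch}(2).
\end{proof}

\subsection{Reduction to the switchable colors}

It remains to choose the idempotents.

\begin{proof}[Proof of Proposition \ref{prop:switch}]
Let $q\in\beta\Aff$. By Lemma \ref{ultra}(2), the right ideal $vq(\beta\Aff)$ contains an idempotent $e=vqs$ of $L$. Clearly $ve=e$, so $e\in\mathcal E$.

For each $n\in\N$ the map $p\mapsto\bar c(npqs)$ is continuous, and its value at $v$ is $\bar c(ne)$. As $v$ is in the closure of $\N$, the same value is taken at some point of $\N$. Since $U(e)$ is finite, there is an $F\in\N$ with
\begin{equation}\label{cover}
U(e)\subset\{\bar c(fqs):f\in[F]\}.
\end{equation}
Now keep $e$, $s$ and $F$ fixed. The right side of \eqref{cover} is a locally constant function of $q$, so \eqref{cover} persists on a neighborhood of $q$.

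By compactness there are $e_1,\dots,e_k\in\mathcal E$, $s_1,\dots,s_k\in\beta\Aff$ and a single $F\in\N$ such that every $q\in\beta\Aff$ satisfies \eqref{cover} with $(e,s)=(e_i,s_i)$ for some $i$. Put $U_i=U(e_i)$ and $u_i=t(s_i)$. Part (1) is Lemma \ref{sequence}. For part (2), take $q$ to be the map $z\mapsto\ell(d+z)$, and note that $\bar c(fqs_i)=c(f\ell(d+u_i))$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $c:\N\to[r]$ and $\mathcal P$. Take $F$, the sets $U_i$, the ultrafilters $u_i$ and a color switching sequence $(w_n)$ from Proposition \ref{prop:switch}. Define the \textbf{profile} of $(\ell,d)\in\N^2$ to be
\[
\tau(\ell,d)=\big(c(f\ell(d+u_i))\big)_{f\in[F],\,i\in[k]}.
\]
There are finitely many profiles. By Proposition \ref{prop:switch}(2), to each profile $\tau$ we can assign a label $i=i(\tau)$ such that every color in $U_i$ occurs among the entries $(f,i)$, $f\in[F]$, of $\tau$.

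Given positive integers $B_0<\dots<B_n$, let $Y_n=\{B_{j'}/B_j-1:0\le j\le j'\le n\}$. Let $\mathcal R_n$ be the set of all polynomials
\[
p(t)=\frac{P\big(\mathbf y+(t/B_j)\mathbf e_l\big)-P(\mathbf y)}{fB_{j'}},
\]
where $P\in\mathcal P$, $\mathbf y\in Y_n^N$, $l\in[N]$, $f\in[F]$ and $0\le j,j'\le n$, and $\mathbf e_l$ is the $l$th standard basis vector. This is a finite set of rational polynomials with zero constant term.

\begin{claim}\label{focus}
There are finite nonempty sets $\alpha_1<\alpha_2<\cdots$, piecewise syndetic sets $A_0\supset A_1\supset\cdots$ and profiles $\tau_0,\tau_1,\dots$ such that, with $B_n=1+w_{\alpha_1}+\dots+w_{\alpha_n}$, the following hold for all $n\ge0$:
\begin{enumerate}
\item $\tau(B_n,d)=\tau_n$ for every $d\in A_n$;
\item every element of $\alpha_{n+1}$ has label $i(\tau_n)$;
\item $A_{n+1}+p(B_{n+1}-B_n)\subset A_n$ for every $p\in\mathcal R_n$.
\end{enumerate}
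\end{claim}

We first deduce the theorem from the claim.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n<n'$ we have $B_{n'}-B_n=w_\alpha$, where $\alpha=\alpha_{n+1}\cup\dots\cup\alpha_{n'}$. The minimum of $\alpha$ has label $i(\tau_n)$, and $B_n\le1+\sum_{j<\min\alpha}w_j$. By Definition \ref{def:switch},
\begin{equation}\label{stepcolor}
B_{n'}/B_n-1\in\N\qquad\text{and}\qquad c(B_{n'}/B_n-1)\in U_{i(\tau_n)}.
\end{equation}
By Ramsey's theorem there is an infinite set of indices on which $\tau_n$ has a constant value $\tau$ and the color in \eqref{stepcolor} has a constant value $\kappa$. Choose $n_0<\dots<n_N$ from this set and put
\[
y_l=B_{n_l}/B_{n_{l-1}}-1\qquad(l\in[N]).
\]
Spacing out the indices makes every $y_l$ as large as we like. For $l\le l'$, the number $(y_l+1)\cdots(y_{l'}+1)-1$ equals $B_{n_{l'}}/B_{n_{l-1}}-1$, so it has color $\kappa$.

Let $i=i(\tau)$. Since $\kappa\in U_i$, there is an $f\in[F]$ for which the entry $(f,i)$ of $\tau$ is $\kappa$. By Item (1) of the claim,
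\begin{equation}\label{basecolor}
c\big(fB_{n_j}(d'+u_i)\big)=\kappa\qquad\text{for }0\le j\le N\text{ and }d'\in A_{n_j}.
\end{equation}
Fix $d\in A_{n_N}$, as large as we like. For $0\le j\le N$ and $P\in\mathcal P$ define
\[
d_{j,P}=d+\frac{P(0,\dots,0,y_{j+1},\dots,y_N)}{fB_{n_j}}.
\]

We check that $d_{j,P}\in A_{n_j}$. For $n_j\le n\le n_N$, let $\mathbf y(n)\in Y_n^N$ be the vector whose $l$th coordinate is $0$ if $l\le j$, and is $B_{\min(n,n_l)}/B_{\min(n,n_{l-1})}-1$ if $l>j$. Then $\mathbf y(n_j)=\mathbf 0$ and $\mathbf y(n_N)=(0,\dots,0,y_{j+1},\dots,y_N)$. If $l>j$ and $n_{l-1}\le n<n_l$, then
\[
\mathbf y(n+1)=\mathbf y(n)+\frac{B_{n+1}-B_n}{B_{n_{l-1}}}\,\mathbf e_l.
\]
Telescoping, we obtain
\[
d_{j,P}=d+\sum_{n=n_j}^{n_N-1}p_n(B_{n+1}-B_n)\qquad\text{with }p_n\in\mathcal R_n.
\]
Add these terms to $d$ in decreasing order of $n$. By Item (3), the term with index $n$ moves us from $A_{n+1}$ into $A_n$, so we end in $A_{n_j}$.

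By \eqref{basecolor}, each of the finitely many numbers $fB_{n_j}(d_{j,P}+z)$ has color $\kappa$ for $u_i$-almost every $z$. Choose one $z\in\N_0$ that works for all of them, and let $x=fB_{n_0}(d+z)$. Then
\[
x(y_1+1)\cdots(y_j+1)+P(0,\dots,0,y_{j+1},\dots,y_N)=fB_{n_j}(d_{j,P}+z)
\]
has color $\kappa$ for all $j$ and $P$.
\end{proof}

\begin{proof}[Proof of Claim \ref{focus}]
Let $A_0$ be a piecewise syndetic set on which $\tau(1,\cdot)$ has a constant value $\tau_0$. Suppose that the construction has reached stage $n$. Let $W$ consist of those $w_j$ for which $j$ has label $i(\tau_n)$ and exceeds every element of $\alpha_1\cup\dots\cup\alpha_n$. This set is infinite. Lemma \ref{vdw} gives a sum $w_{\alpha_{n+1}}$ of elements of $W$ such that
\[
\{d\in A_n:d+p(w_{\alpha_{n+1}})\in A_n\text{ for all }p\in\mathcal R_n\}
\]
is piecewise syndetic. Let $A_{n+1}$ be a piecewise syndetic subset of this set on which $\tau(B_{n+1},\cdot)$ has a constant value $\tau_{n+1}$.
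\end{proof}

\section{The pattern $\{x,y,\lambda x(y+b)\}$}\label{sec:class}

We now turn to Theorem \ref{thm:class}. Fix $\lambda$ and $b\neq0$, and write
\[
y_0=1/\lambda-b,\qquad \phi(y)=\lambda(y+b)=1+\lambda(y-y_0).
\]
In this section $p$ always denotes a prime. Necessity comes from a $p$-adic coloring in the style of Rado.

\begin{lemma}\label{necessary}
If $y_0\notin\Z$, then some finite coloring of $\N$ has no monochromatic set $\{x,y,x\phi(y)\}$.
\end{lemma}

\begin{proof}
Choose $p$ with $v_p(y_0)<0$. Then $v_p(\phi(y)-1)=v_p(\lambda y_0)$ for every $y\in\N$. Fix an integer $k$ larger than $v_p(b)$, $|v_p(\lambda b)|$ and $v_p(\lambda y_0)$. Color $p^jn$, where $p\nmid n$, by the triple
\[
(\min(j,k),\ j\bmod k,\ n\bmod p^k).
\]
Suppose that $x$, $y$ and $z=x\phi(y)$ have the same color. If $v_p(y)<k$, then $v_p(z)=v_p(x)$. If $v_p(y)\ge k$, then $v_p(z)-v_p(x)=v_p(\lambda b)$, and this multiple of $k$ must be zero. In both cases the third coordinate gives $v_p(z/x-1)\ge k$, a contradiction.
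\end{proof}

From now on we assume that $y_0\in\Z$.

\subsection{Reduction to the large colors}

For $R\in\N$ let $G_R=\{w\in\N:w\equiv1\pmod R\}$. For $A\subset\N$ and $w\in\N$ let $A/w=\{x\in\N:xw\in A\}$.

\begin{definition}
A finitely additive probability measure $\mu$ on $\N$ is \textbf{$R$-invariant} if $\mu(A/w)=\mu(A)$ for all $A\subset\N$ and $w\in G_R$. A set $A$ is \textbf{large} if $\mu(A)>0$ for some $R$ and some $R$-invariant $\mu$.
\end{definition}

The set $\N$ is large because $(\N,\cdot)$ is amenable. Large sets are infinite, and if a finite union is large then so is one of its parts. The next lemma contains the main work.

\begin{lemma}\label{returns}
If $C_1,\dots,C_k$ are large, then so is
\[
Y=\{y\in\N:\phi(y)\in\N\text{ and }C_i\cap(C_i/\phi(y))\text{ is large for every }i\in[k]\}.
\]
\end{lemma}

The theorem follows as in the reduction of \cite{Bow}. Asking for a simultaneous return of all the large colors goes back to Bergelson \cite{Ber}.

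\begin{proof}[Proof of Theorem \ref{thm:class}]
By Lemma \ref{necessary} we need only prove sufficiency. Let $C_1,\dots,C_k$ be the large color classes and $C_0$ the union of the others. The set $Y$ is large and $C_0$ is not, so $Y\cap C_i$ is large for some $i\in[k]$. For each $y\in Y\cap C_i$ there are infinitely many $x\in C_i\cap(C_i/\phi(y))$, and each of them gives $\{x,y,x\phi(y)\}\subset C_i$.
\end{proof}

\subsection{Return times along $\phi$}

To prove Lemma \ref{returns} we express the correlations of the $C_i$ through multiplicative functions, and separate those that resemble Dirichlet characters from the rest. This splitting is used by Frantzikinakis, Klurman and Moreira \cite{FKM}. We need only an elementary form of it.

\begin{proof}[Proof of Lemma \ref{returns}]
Choose a common $R_0$ and $R_0$-invariant measures $\mu_i$ with $\mu_i(C_i)>0$, and put $\delta=\prod_i\mu_i(C_i)^2$. Let $H\le\Q_{>0}$ be the group generated by $G_{R_0}$. By invariance, the formula
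\[
\gamma_i(w/w')=\mu_i\big((C_i/w)\cap(C_i/w')\big)\qquad(w,w'\in G_{R_0})
\]
defines a function $H\to[0,1]$. The number $\gamma_i(w/w')-\mu_i(C_i)^2$ is the covariance of $1_{C_i/w}$ and $1_{C_i/w'}$, so $\gamma_i-\mu_i(C_i)^2$ is positive definite. By Bochner's theorem, $\gamma=\prod_i\gamma_i$ is the Fourier transform of a positive measure on $\widehat H$ with total mass at most $1$ and with mass at least $\delta$ at the trivial character.

Let $\M$ be the compact group of completely multiplicative functions $\psi:\N\to S^1$. It is the dual of $\Q_{>0}$, so it maps onto $\widehat H$, and our measure lifts to a Borel measure $\sigma$ on $\M$. Writing $\M_0=\{\psi:\psi=1\text{ on }G_{R_0}\}$, we have
\[
\gamma(w)=\int\psi(w)\,d\sigma(\psi)\quad(w\in G_{R_0}),\qquad\sigma(\M_0)\ge\delta.
\]

For a primitive Dirichlet character $\chi$, let $\M_\chi$ be the Borel set of $\psi$ with
\[
\sum_p\frac{|\psi(p)\chi(p)-1|^2}{p}<\infty.
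\]
By Dirichlet's theorem these countably many sets are pairwise disjoint. Take $R$ to be a large factorial and put $S=\lambda R$. We can arrange that:
\begin{itemize}
\item $S$ is an integer multiple of $R_0$;
\item $R$ and $S$ have the same prime factors, and these include all primes in the numerators and denominators of $\lambda$ and $b$;
\item the sets $\M_\chi$ for which the conductor of $\chi$ does not divide $S$ have total measure less than $\delta/2$.
\end{itemize}
Let $\M_1$ be the union of the $\M_\chi$ for which the conductor divides $S$. For $\psi\in\M_\chi\subset\M_1$ define
\[
\xi_N(\psi)=\exp\Big(\mathrm i\sum_{p\le N}\frac{\operatorname{Im}(\psi(p)\chi(p))}{p}\Big).
\]
Every $\psi\in\M_0$ agrees with a character modulo $R_0$ on the integers coprime to $R_0$. Hence $\M_0\subset\M_1$, and the restriction of $\xi_N$ to $\M_0$ is the same for all $N\ge R_0$.

Next we define the measures that will witness that $Y$ is large. For $Q$ coprime to $R$ and $s>1$, let $\rho_{Q,s}$ be the probability measure on
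\[
\{y\in\N:y\equiv y_0\pmod R,\ Q\mid y\}
\]
with weights proportional to $y^{-s}$. For integers $N'>N$, with $N$ large, let $\nu_{N,N'}$ be the average of $\rho_{Q,\,1+1/\log N'}$ over all $Q$ in
\[
\Phi_N=\Big\{\prod_{p\le N,\ p\nmid R}p^{j_p}:1\le j_p\le N\Big\}.
\]
Every $y$ in the support of $\nu_{N,N'}$ satisfies $\phi(y)\in G_S\subset G_{R_0}$. If $w\in G_R$, then multiplication by $w$ carries $\rho_{Q,s}$ to $\rho_{Qw,s}$, and $|w\Phi_N\triangle\Phi_N|=o(|\Phi_N|)$. Consequently, for every $A\subset\N$,
\begin{equation}\label{folner}
\lim_{N\to\infty}\ \sup_{N'}|\nu_{N,N'}(A/w)-\nu_{N,N'}(A)|=0.
\end{equation}

\begin{claim}\label{means}
Let $I_{N,N'}(\psi)=\int\psi(\phi(y))\,d\nu_{N,N'}(y)$.
\begin{enumerate}
\item If $\psi$ lies in no $\M_\chi$, then $\lim_{N'\to\infty}I_{N,N'}(\psi)=0$ for each $N$.
\item If $\psi\in\M_1$, then $\lim_{N\to\infty}\limsup_{N'\to\infty}\big|I_{N,N'}(\psi)-\xi_{N'}(\psi)\overline{\xi_N(\psi)}\big|=0$.
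\end{enumerate}
\end{claim}

\begin{proof}
Fix $N$ and $Q\in\Phi_N$, put $s=1+1/\log N'$, and let $N'\to\infty$. As $y$ runs over the support of $\rho_{Q,s}$, the number $\phi(y)$ runs over all but finitely many positive members of a class $w_0$ modulo $SQ$. We have $w_0\equiv1\pmod S$. If $p\mid Q$, then $p\mid y$ while $\lambda$ and $b$ are $p$-adic units, so $p\nmid\phi(y)$. Thus $w_0$ is a reduced class. The primes dividing $SQ$ are exactly those up to $N$.

We have $y^{-s}=\lambda^s\phi(y)^{-s}+O(y^{-2})$, and the sum of these weights tends to infinity. Therefore
\begin{align*}
\int\psi(\phi(y))\,d\rho_{Q,s}(y)
&=\frac{\sum_{w\equiv w_0\ (SQ)}\psi(w)w^{-s}}{\sum_{w\equiv w_0\ (SQ)}w^{-s}}+o(1)\\
&=\sum_{\chi\bmod SQ}\overline{\chi(w_0)}\prod_{p>N}\frac{1-p^{-s}}{1-\psi(p)\chi(p)p^{-s}}+o(1).
\end{align*}
For the second line we expanded the numerator in characters, and used that the denominator is asymptotic to $|(\Z/SQ\Z)^\times|^{-1}\prod_{p>N}(1-p^{-s})^{-1}$. The product belonging to $\chi$ equals
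\begin{equation}\label{euler}
\exp\Big(\sum_{p>N}\frac{\psi(p)\chi(p)-1}{p^s}+O(1/N)\Big),
\end{equation}
with an absolute implied constant. The real part of the sum is $-\frac12\sum_{p>N}|\psi(p)\chi(p)-1|^2p^{-s}$. So \eqref{euler} tends to zero unless $\psi\in\M_{\chi^*}$, where $\chi^*$ is the primitive character inducing $\chi$. Since $\Phi_N$ is finite, this proves (1).

If $\psi\in\M_1$, exactly one character $\chi$ survives. Its conductor divides $S$, so $\chi(w_0)=1$. Put $\eta_p=p^{1-s}-1_{p\le N'}$. Mertens' estimates give $\sum_p\eta_p^2/p=O(1)$, and $\eta_p\to0$ for each fixed $p$. Hence $\eta\to0$ weakly in the $\ell^2$ space of the primes with weights $1/p$. The function $\psi\chi-1$ belongs to this space, so the sum in \eqref{euler} equals
\[
\sum_{N<p\le N'}\frac{\psi(p)\chi(p)-1}{p}+o(1).
\]
The real part of the last sum tends to zero as $N\to\infty$, uniformly in $N'$. Its imaginary part contributes the factor $\xi_{N'}(\psi)\overline{\xi_N(\psi)}$. This proves (2).
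\end{proof}

Integrate the claim against $\sigma$. All the functions involved are bounded, so Fatou's lemma and the choice of $R$ give
\[
\limsup_{N\to\infty}\limsup_{N'\to\infty}\Big|\int\gamma(\phi(y))\,d\nu_{N,N'}(y)-\langle\xi_{N'},\xi_N\rangle\Big|\le\delta/2,
\]
where the inner product is that of $L^2(\M_1,\sigma)$. Pass to a subsequence along which $\xi_N$ converges weakly to some $\xi$. Along it,
\[
\lim_N\lim_{N'}\langle\xi_{N'},\xi_N\rangle=\|\xi\|^2\ge\sigma(\M_0)\ge\delta,
\]
because $|\xi|=1$ almost everywhere on $\M_0$. We can therefore choose $N_j\to\infty$ and $N_j'>N_j$ such that $\int\gamma(\phi(y))\,d\nu_{N_j,N_j'}(y)\ge\delta/3$.

Now $0\le\gamma\le1$, and $\gamma(\phi(y))>0$ implies $y\in Y$. So $\nu_{N_j,N_j'}(Y)\ge\delta/3$ for all $j$. The limit of the measures $\nu_{N_j,N_j'}$ along a nonprincipal ultrafilter is $R$-invariant by \eqref{folner}, and it gives $Y$ measure at least $\delta/3$.
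\end{proof}

\section{Questions}

Theorem \ref{thm:main}, Goswami's theorem and the two-variable case of Hindman's conjecture each control four of the five terms in the following pattern.

\begin{question}
Is $\{x,y,x+y,xy,x(y+1)\}$ partition regular?
\end{question}

It is also natural to ask whether a sum can be added to the patterns of Theorem \ref{thm:class}. The expression $x+y-y_0$ below is chosen so that all four terms can be congruent to $y_0$ modulo any given integer. Theorem \ref{thm:main} is the case $\lambda=b=1$. Its proof dilates $x$ about $0$, and does not extend directly to $y_0\neq0$.

\begin{question}
Suppose that $y_0=1/\lambda-b$ is an integer. Is $\{x,y,x+y-y_0,\lambda x(y+b)\}$ partition regular?
\end{question}

\begin{thebibliography}{DLMRV26}

\bibitem[Alw23]{Alw} R. Alweiss, \emph{Monochromatic sums and products over $\Q$}, arXiv:2307.08901.

\bibitem[ABS25]{ABS} R. Alweiss, M. Bowen and M. Sabok, \emph{Sums, products, and exponents in two-colorings of the naturals}, arXiv:2512.09598.

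\bibitem[BLM21]{BLM} J. M. Barrett, M. Lupini and J. Moreira, \emph{On Rado conditions for nonlinear Diophantine equations}, European J. Combin. \textbf{94} (2021).

\bibitem[Ber86]{Ber} V. Bergelson, \emph{A density statement generalizing Schur's theorem}, J. Combin. Theory Ser. A \textbf{43} (1986), 338--343.

\bibitem[BBH94]{BBH} V. Bergelson, A. Blass and N. Hindman, \emph{Partition theorems for spaces of variable words}, Proc. London Math. Soc. \textbf{68} (1994), 449--476.

\bibitem[BL99]{BL} V. Bergelson and A. Leibman, \emph{Set-polynomials and polynomial extension of the Hales--Jewett theorem}, Ann. of Math. \textbf{150} (1999), 33--75.

\bibitem[Bow24]{Bow} M. Bowen, \emph{Monochromatic non-commuting products}, arXiv:2405.03772.

\bibitem[Bow25]{Bow2} M. Bowen, \emph{Monochromatic products and sums in $2$-colorings of $\N$}, Adv. Math. \textbf{462} (2025), 110095.

\bibitem[BS24]{BS} M. Bowen and M. Sabok, \emph{Monochromatic products and sums in the rationals}, Forum Math. Pi \textbf{12} (2024), e17.

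\bibitem[DLMRV26]{DLMRV} M. Di Nasso, L. Luperi Baglini, R. Mennuni, M. Ragosta and A. Vegnuti, \emph{Monochromatic sums and quotients in $\N$}, arXiv:2603.03115.

\bibitem[FKM25]{FKM} N. Frantzikinakis, O. Klurman and J. Moreira, \emph{Partition regularity of Pythagorean pairs}, Forum Math. Pi \textbf{13} (2025).

\bibitem[Gos26]{Gos} S. Goswami, \emph{Monochromatic translated product and answering Sahasrabudhe's conjecture}, Adv. Comb. 2026:2.

\bibitem[Hin79]{Hin} N. Hindman, \emph{Partitions and sums and products of integers}, Trans. Amer. Math. Soc. \textbf{247} (1979), 227--245.

\bibitem[HS12]{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v Cech compactification}, 2nd ed., de Gruyter, Berlin, 2012.

\bibitem[Mor17]{Mor} J. Moreira, \emph{Mon
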